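\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Cusp}{\mathbf{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tate}{Tate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Hecke stability and small endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schaeffer's Hecke stability theorems give conditions under which a finite-dimensional space of meromorphic modular forms, preserved by one Hecke operator, has no poles. Their original proof develops a structure theory for isogeny graphs.

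We give a short proof, valid in every characteristic, that needs no such theory. An extremal choice produces a pole without small non-integer endomorphisms, and the poles reached from it are distinguished by linear algebra on the $\ell$-torsion. The argument also removes one hypothesis from Schaeffer's criterion in characteristic $p$.
\end{abstract}

\maketitle

\section*{Introduction and Motivation}

Modular forms of weight $1$ are an important source of Galois representations, but they lie outside the direct reach of modular symbols. Schaeffer \cite{Sch} computes them by dividing the weight $2$ cusp forms by a known form of weight $1$, and then extracting the largest subspace preserved by a Hecke operator $T_\ell$. This method is implemented in Pari/GP \cite[Section 4]{BC} and underlies Child's tables up to level $10000$ \cite{Child}.

Its correctness rests on the two main theorems of \cite{Sch}. The first says that a finite-dimensional $T_\ell$-stable space can have only supersingular poles. The second excludes these as well when there are few candidates for them. The works just cited quote Schaeffer's results, and we know of no proof of the full statements other than his. That proof compares three isogeny graphs, maps fundamental groups into quotients of endomorphism monoids, classifies the balls of a given radius, and counts poles separately near trees, cycles and elliptic points.

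Our purpose is to prove both theorems directly. There are three steps.

\begin{itemize}
\item[I.] {\bf A pole forces a pole in each of the $\ell+1$ directions.}

The second pole is reached by a cyclic isogeny of degree $\ell$ or $\ell^2$. This is Schaeffer's starting point, and we keep it.

\item[II.] {\bf Some pole has no small non-integer endomorphism.}

Otherwise, attach to each pole the least discriminant of a non-integer endomorphism. Small endomorphisms commute, and because of this one can always use (I.) to make that discriminant more divisible by $\ell$. This cannot continue forever.

\item[III.] {\bf From such a pole, all directions but one lead to distinct non-elliptic poles.}

Within the range that we need, it is enough to discard one common eigenline in the $\ell$-torsion. Any remaining coincidence would give a small non-integer endomorphism.
\end{itemize}

Steps (II.) and (III.) are the contribution of this note. They replace the structure theory and the case analysis of \cite[Sections 2.2--2.4]{Sch}. From that paper we retain (I.), the treatment of cusps, the count by repeated branching, and the idea of exploiting the commutativity of small endomorphisms. The commutativity itself is due to Kaneko \cite[Theorem 2]{Kan} and Goren--Lauter \cite[Section 2.1]{GL}. The move made in (II.) is a descending isogeny in the sense of Kohel \cite{Koh}; see Love--Boneh \cite{LB} for related results on supersingular curves with small endomorphisms.

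\subsection*{Outline}

Section \ref{S1} states the theorems and Section \ref{S2} proves them. We assume only basic facts on elliptic curves \cite{Sil} and Katz modular forms \cite{Katz}. The algorithms that \cite{Sch} builds on these theorems are not revisited.

\section{Hecke stability and statement of results}\label{S1}

\subsection{Arbitrary weight}

Let $F$ be a field of characteristic $p\ge0$, let $N\ge1$, and let $\ell\nmid N$ be a prime, with $N\ell$ invertible in $F$. Points of modular curves will always be geometric points.

Write $\M(N;F)$ for the graded algebra of Katz modular forms for $\Gamma_1(N)$. A {\it modular ratio} of weight $k\in\Z$ is a rational section of $\underline\omega^k$ on $X_1(N)$, regarded as a stack if $N\le4$. The direct sum over $k$ of the spaces of modular ratios is $\M^*(N;F)$. For a subspace $V\subseteq\M^*(N;F)$, let $\Pi(V)$ be the set of poles of the homogeneous components of its elements. Thus $V\subseteq\M(N;F)$ exactly when $\Pi(V)$ is empty.

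For $M\mid N$, let $\delta_{N,M}:X_1(N)\to X_0(M)$ be the map $(E,P)\mapsto(E,\langle\frac NMP\rangle)$. A point $(E,C)$ of $Y_0(M)$ is {\it elliptic} if it has an automorphism other than $\pm1$.

\begin{theorem}\label{Thm1}
Let $V\subseteq\M^*(N;F)$ be a finite-dimensional subspace with $T_\ell V\subseteq V$.
\begin{itemize}
\item[a.] If $p=0$, then $V\subseteq\M(N;F)$.
\item[b.] If $p>0$, then every point of $\Pi(V)$ is supersingular, and $A^rV\subseteq\M(N;F)$ for some $r\ge0$, where $A$ is the Hasse invariant.
\item[c.] Suppose that $M\mid N$ and $m\ge1$ satisfy $pM>4\ell^{8m}$. Then either $V\subseteq\M(N;F)$, or $\delta_{N,M}\Pi(V)$ contains at least $1+\ell+\dots+\ell^m$ non-elliptic supersingular points.
\end{itemize}
\end{theorem}

Claims (a.) and (b.) are \cite[Theorem 1.1]{Sch}.

\subsection{Weight $1$}

Let $\chi:(\Z/N\Z)^\times\to F^\times$ be an odd character. Let $\Lambda$ be a nonempty finite set of nonzero forms in $\M_1(N,\chi^{-1};F)$, and let $\mathrm Z(\Lambda)$ be the set of their common zeros on $X_1(N)$. Denote by $V'_{\Lambda,\ell}(F)$ the largest $T_\ell$-stable subspace of
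\[\bigcap_{\lambda\in\Lambda}\lambda^{-1}\Cusp_2(N,\boldsymbol1;F),\]
where $\Cusp_2(N,\boldsymbol1;F)$ is the space of weight $2$ cusp forms with trivial character. This subspace contains all weight $1$ cusp forms of level $N$ and character $\chi$.

\begin{theorem}\label{Thm2}
Each of the following implies $V'_{\Lambda,\ell}(F)\subseteq\M_1(N,\chi;F)$.
\begin{itemize}
\item[i.] $p=0$.
\item[ii.] $p>0$, and no point of $\mathrm Z(\Lambda)$ is supersingular.
\item[iii.] For some $M\mid N$ and $m\ge1$ with $pM>4\ell^{8m}$, the set $\delta_{N,M}\mathrm Z(\Lambda)$ has fewer than $1+\ell+\dots+\ell^m$ non-elliptic supersingular points.
\end{itemize}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{Sch}. Condition (iii.) there asks for an integer $r\ge2$ such that $p>\max\{\frac4M\ell^{4r},4\ell^{2r}\}$ and the number of points in question is less than $\ell^{\floor{r/2}}+\ell^{\floor{r/2}-1}$. Our condition then holds with $m=\floor{r/2}$. The hypothesis $p>4\ell^{2r}$ is not needed.
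\end{remark}

\section{Proof of the theorems}\label{S2}

Extending scalars changes neither stability nor the set of poles, so we take $F$ algebraically closed. Fix $M\mid N$.

A {\it line} in an elliptic curve $E$ is a subgroup of order $\ell$. If $x=(E,C)\in Y_0(M)(F)$ and $H\subseteq E$ is a finite subgroup of $\ell$-power order, we write $\phi_H:E\to E/H$ for the quotient map and put $x/H=(E/H,\phi_H(C))$. By an {\it isogeny} $(E,C)\to(E',C')$ we mean an isogeny of $\ell$-power degree carrying $C$ onto $C'$. Its dual is then an isogeny $(E',C')\to(E,C)$.

\subsection{Poles of modular ratios}

The following is the part of Schaeffer's ``polar condition'' that we need.

\begin{definition}
A set $S\subseteq Y_0(M)(F)$ is {\it branching} if, for every $x=(E,C)\in S$ and every line $L\subseteq E$, there is a cyclic subgroup $H\supseteq L$ of order $\ell$ or $\ell^2$ with $x/H\in S$.
\end{definition}

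\begin{lemma}\label{Lemma-Poles}
If $V\subseteq\M^*(N;F)$ is finite-dimensional and $T_\ell$-stable, then
\begin{itemize}
\item[a.] no cusp lies in $\Pi(V)$, and
\item[b.] $\delta_{N,M}\Pi(V)$ is a finite branching set.
\end{itemize}
\end{lemma}

\begin{proof}
The projections of $V$ to the individual weights are $T_\ell$-stable, and both claims pass to finite unions. We may therefore assume that $V$ is nonzero and has a single weight. The Hecke operator is given by
\begin{equation}\label{Hecke}
(T_\ell f)(E,P,\omega)=\frac1\ell\sum_{\text{lines }L\subseteq E}f(E/L,\phi_L(P),\phi_{L*}\omega).
\end{equation}

(a.) The $q$-expansions of $f$ are its values on the Tate curve $\Tate(q)=\mathbb G_m/q^\Z$, equipped with its canonical differential and a point $\zeta q^{b/N}$ of order $N$, where $\zeta\in\mu_N$. As $V$ is finite-dimensional, we can choose $f\in V$, $\zeta$ and $b$ so that the order $e$ in $q$ of this value is least. Suppose that $e<0$.

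Take $\zeta'\in\mu_N$ with $(\zeta')^\ell=\zeta$, and evaluate \eqref{Hecke} at $(\Tate(q),\zeta'q^{b/N})$. The quotient by $\mu_\ell$ is $(\Tate(q^\ell),\zeta q^{\ell b/N})$, and it contributes a term of order $\ell e$. Every other quotient is a curve $\Tate(q')$ with $(q')^\ell=q$, and it contributes a term of order at least $e/\ell$. So $T_\ell f\in V$ has an expansion of order $\ell e<e$, a contradiction.

(b.) The set is finite because $V$ has a finite basis. Let $(E,P)$ be a pole of $f\in V$, with image $x$ in $Y_0(M)$, and let $L\subseteq E$ be a line. Take $Q\in\langle P\rangle$ with $\ell Q=P$, and consider \eqref{Hecke} on the universal deformation of $y=(E/L,\phi_L(Q))$. Its terms are indexed by the subgroups $H\subseteq E$ of order $\ell^2$ containing $L$. Since $\ell$ is invertible in $F$, an $\ell$-isogeny identifies the deformations of its source with those of its target. Hence the term indexed by $H$ has a pole at $y$ if and only if $f$ has a pole at $(E/H,\phi_H(Q))$.

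For $H=E[\ell]$ this last point is isomorphic to $(E,P)$, so one term has a pole. Consequently either the sum $T_\ell f$ has a pole at $y$, or a second term does, and that term is indexed by a cyclic $H$. As $\langle Q\rangle=\langle P\rangle$, we find that $x/L$ or $x/H$ lies in $\delta_{N,M}\Pi(V)$.
\end{proof}

\subsection{Small endomorphisms}

For $x=(E,C)$, let $\End(x)$ be the ring of $\alpha\in\End(E)$ with $\alpha(C)\subseteq C$. If $\alpha\in\End(x)$ kills $E[\ell]$, then $\alpha\in\ell\End(x)$, because $\ell C=C$.

We recall two standard facts. The degree is a positive definite quadratic form on $\End(E)$ \cite[III.6.3]{Sil}. The ring $\End(E)$ is an order in a definite quaternion algebra if $E$ is supersingular, and is $\Z$ or an imaginary quadratic order otherwise \cite[III.9.4, V.3.1]{Sil}. In particular, every commutative subring other than $\Z$ is an imaginary quadratic order. Put
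\[D(\alpha)=\deg(\alpha-\widehat\alpha)=4\deg\alpha-(\alpha+\widehat\alpha)^2,\]
the absolute value of the discriminant of $\alpha$. Then $D(\alpha)\le4\deg\alpha$, and $D(\alpha)>0$ exactly when $\alpha\notin\Z$. Also $D(a+b\alpha)=b^2D(\alpha)$ for $a,b\in\Z$.

The next lemma is the inequality of Kaneko and Goren--Lauter, with level structure as in \cite[Lemma 2.9]{Sch}. We include a direct proof.

\begin{lemma}\label{Lemma-Commute}
If $\alpha,\beta\in\End(x)$ do not commute, then $x$ is supersingular and $D(\alpha)D(\beta)\ge4pM$.
\end{lemma}

\begin{proof}
The first claim was just recalled. Both $\alpha$ and $\beta$ act by scalars on the cyclic group $C$ and on the invariant differentials. So $\gamma=\alpha\beta-\beta\alpha$ kills $C$ and is inseparable, whence $\deg\gamma\ge pM$. On the other hand, $4\gamma$ is the commutator of $\alpha-\widehat\alpha$ and $\beta-\widehat\beta$. The triangle inequality for $\sqrt{\deg}$ gives $4\sqrt{\deg\gamma}\le2\sqrt{D(\alpha)D(\beta)}$.
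\end{proof}

\subsection{Lower bounds on branching sets}

Both theorems will follow from one estimate.

\begin{proposition}\label{Prop-Bound}
Let $S\subseteq Y_0(M)(F)$ be a nonempty branching set and let $m\ge1$. If $S$ has no supersingular point, or if $pM>4\ell^{8m}$, then $S$ has at least $1+\ell+\dots+\ell^m$ non-elliptic points.
\end{proposition}

Fix $S$ and $m$ as in the proposition. Under either hypothesis, Lemma \ref{Lemma-Commute} shows that for all $x\in S$ and $\alpha,\beta\in\End(x)$,
\begin{equation}\label{Commute}
D(\alpha)D(\beta)\le16\ell^{8m}\quad\Longrightarrow\quad\alpha\beta=\beta\alpha.
\end{equation}
We first choose a base point.

\begin{lemma}\label{Lemma-Base}
There is a point of $S$ whose endomorphisms of degree at most $\ell^{4m-2}$ are all integers.
\end{lemma}

\begin{proof}
Suppose not. Then for every $x\in S$,
\[d(x)=\min\{D(\alpha):\alpha\in\End(x)-\Z\}\]
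is a positive integer not exceeding $4\ell^{4m-2}$. Choose $x=(E,C)\in S$ with $\ord_\ell d(x)$ maximal, and choose $\alpha\in\End(x)$ with $D(\alpha)=d(x)$.

The action of $\alpha$ on $E[\ell]$ is not a scalar $a$, since $(\alpha-a)/\ell$ would contradict minimality. So some line $L$ satisfies $\alpha(L)\not\subseteq L$. As $S$ is branching, there is an isogeny $\theta:x\to x'=(E',C')$ with $x'\in S$, whose kernel is cyclic of order $n\in\{\ell,\ell^2\}$ and contains $L$. Put
\[\alpha'=\theta\alpha\widehat\theta\in\End(x'),\qquad\text{so that}\qquad D(\alpha')=\deg\bigl(\theta(\alpha-\widehat\alpha)\widehat\theta\bigr)=n^2d(x).\]
The group $\widehat\theta(E'[\ell])$ lies in $\ker\theta\cap E[\ell]=L$. It is nonzero because $\theta$, and hence $\widehat\theta$, is not divisible by $\ell$. Therefore $\alpha'(E'[\ell])=\theta(\alpha(L))$, which is a line. In particular $\alpha'$ is not scalar on $E'[\ell]$.

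Now take $\beta\in\End(x')$ with $D(\beta)=d(x')$. Since
\[D(\alpha')D(\beta)\le\ell^4(4\ell^{4m-2})^2=16\ell^{8m},\]
the ring $\Z[\alpha',\beta]$ is commutative by \eqref{Commute}, so it is a quadratic order. By the minimality of $D(\beta)$, this order is $\Z+\Z\beta$. Thus $\alpha'=a+b\beta$ with $a,b\in\Z$, and $\ell\nmid b$ because $\alpha'$ is not scalar on $E'[\ell]$. The equality $n^2d(x)=b^2d(x')$ now gives $\ord_\ell d(x')>\ord_\ell d(x)$, contrary to the choice of $x$.
\end{proof}

Next we branch repeatedly, as in \cite[Lemma 2.11]{Sch}.

\begin{lemma}\label{Lemma-Count}
Let $x=(E,C)\in S$, let $L_0\subseteq E$ be a line, and let $j\ge0$. There are at least $1+\ell+\dots+\ell^j$ subgroups $H\subseteq E$ of order dividing $\ell^{2j}$ such that $L_0\not\subseteq H$ and $x/H\in S$.
\end{lemma}

\begin{proof}
The subgroup $H=0$ always qualifies, which settles $j=0$. Let $j\ge1$. For each of the $\ell$ lines $L\ne L_0$, take an isogeny $\theta:x\to x'\in S$ of degree $\ell$ or $\ell^2$ whose kernel is cyclic and contains $L$. Apply the case $j-1$ to $x'$ and the line $\theta(L_0)$, and take preimages under $\theta$. This gives $1+\dots+\ell^{j-1}$ qualifying subgroups that contain $L$. No subgroup arises from two different lines $L$, since it would then contain $E[\ell]\supseteq L_0$.
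\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop-Bound}]
Let $x=(E,C)$ be given by Lemma \ref{Lemma-Base}. Consider the endomorphisms of $x$ whose degree is divisible by $\ell$ and at most $\ell^{4m}$. They commute by \eqref{Commute}, and none is injective on $E[\ell]$. Hence they all map some line $L_0$ into itself: take the kernel on $E[\ell]$ of one that does not kill $E[\ell]$, or any line if there is no such endomorphism.

Let $\mathcal H$ be the family of subgroups that Lemma \ref{Lemma-Count} provides for $x$, $L_0$ and $j=m$. We claim that
\[\text{any two isogenies $\phi,\psi:x\to y$ with kernels in $\mathcal H$ satisfy $\phi=\pm\psi$.}\]
The claim shows that the points $x/H\in S$, for $H\in\mathcal H$, are distinct. Applied to $\psi=u\phi$, with $u$ an automorphism of $y$, it also shows that they are not elliptic. So it implies the proposition.

To prove the claim, we first check that $\alpha=\widehat\psi\phi\in\End(x)$ is an integer. If $\phi$ or $\psi$ is an isomorphism, this holds by the choice of $x$, because $\deg\alpha\le\ell^{2m}\le\ell^{4m-2}$. Otherwise $\deg\alpha$ is divisible by $\ell$ and at most $\ell^{4m}$, so $\alpha(L_0)\subseteq L_0$. Moreover $\psi\alpha=(\deg\psi)\phi$ kills $L_0$, so
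\[\alpha(L_0)\subseteq L_0\cap\ker\psi=0.\]
But $\alpha$ also kills a line in $\ker\phi$, and that line is not $L_0$. Hence $\alpha$ kills $E[\ell]$. Then $\alpha/\ell\in\End(x)$ has degree at most $\ell^{4m-2}$, and $\alpha$ is again an integer.

In the identity $(\deg\psi)\phi=\alpha\psi$, both integer coefficients are powers of $\ell$ up to sign, and neither $\phi$ nor $\psi$ is divisible by $\ell$. It follows that $\phi=\pm\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
By Lemma \ref{Lemma-Poles}, $\Pi(V)$ contains no cusp and $S=\delta_{N,M}\Pi(V)$ is a finite branching set. Supersingularity is invariant under isogeny, so the non-supersingular points of $S$ also form a finite branching set. This set is empty, since otherwise Proposition \ref{Prop-Bound} would apply to it for every $m$.

This proves (a.) and the first part of (b.). The second part follows because $A$ vanishes at every supersingular point and the orders of the poles in $V$ are bounded. Claim (c.) is Proposition \ref{Prop-Bound} applied to $S$.
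\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
The space $V=V'_{\Lambda,\ell}(F)$ is finite-dimensional and $T_\ell$-stable, and its elements have weight $1$ and character $\chi$. Since $\lambda V$ has no poles for any $\lambda\in\Lambda$, we have $\Pi(V)\subseteq\mathrm Z(\Lambda)$. Under conditions (i.), (ii.) and (iii.), the set $\Pi(V)$ is therefore empty by claims (a.), (b.) and (c.) of Theorem \ref{Thm1}, respectively.
\end{proof}

\end{document}
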